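\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[A short proof of close connectedness]{A short proof of close connectedness for the moduli stack of reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

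\begin{document}

\begin{abstract}
We give a short proof of Bozlee's theorem that every irreducible component of the stack of reduced $n$-pointed curves of genus $g$ contains a smoothable curve. Filtering functions by weighted pole order degenerates any reduced curve to a union of $g$ cuspidal cubics and some lines, a limit previously studied by Polishchuk. Smooth curves have the same limit, so it is smoothable. The argument removes the hypothesis of characteristic zero, and shows that any finite collection of irreducible components has a smoothable point in common.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The stack $\UU_{g,n}$ of reduced $n$-pointed curves of genus $g$ is in general reducible, since not every curve is smoothable \cite{Mum75, Pin74}. Bozlee proved that it is connected \cite{Boz24}, and then that in characteristic zero it is ``closely connected'': no irreducible component is disjoint from the component $\VV_{g,n}$ of smoothable curves \cite[Theorem 1.1]{Boz26}. We give a short proof of the latter result, in a stronger form.

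\begin{theorem}[= Theorem \ref{thm:main}] \label{thm:main_intro}
Over an arbitrary field $k$, any finite collection of nonempty closed substacks of $\UU_{g,n} \times \Spec k$ has a common point lying in $\VV_{g,n} \times \Spec k$. In particular, every irreducible component of $\UU_{g,n} \times \Spec k$ meets $\VV_{g,n} \times \Spec k$.
\end{theorem}

The common point is explicit. It is the \textbf{bouquet} $X_{g,r}$, made of $g$ cuspidal cubics and $r$ lines glued transversally at one point $v$, which is the cusp of each cubic and carries all of the markings. (See Definition \ref{def:bouquet}.) Any sufficiently large $r$ will do.

\bigskip

In Section \ref{sec:poles} we filter the functions on an affine open subset of a curve by weighted pole order, and find that the associated graded ring does not depend on the curve. In Section \ref{sec:degeneration} we turn the filtration into a family.

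\begin{theorem}[cf.\ Theorem \ref{thm:degeneration}] \label{thm:degeneration_intro}
Over an algebraically closed field, every curve in $\UU_{g,n}$ with at most $r$ irreducible components degenerates isotrivially to $(X_{g,r}, v, \ldots, v)$.
\end{theorem}

Applied to a curve in a given closed substack, this places the bouquet in that substack. Applied to a smooth curve, it shows that the bouquet is smoothable. This gives Theorem \ref{thm:main_intro}.

\bigskip

The proof in \cite{Boz26}, the only earlier one that we know of, keeps the normalization fixed and moves each singularity in its territory, a projective moduli scheme of subalgebras going back to Ishii \cite{Ish80}. Torus limits make the subalgebra monomial. A second sequence of limits, computed by row reduction in characteristic zero, leads to a partition singularity. One then needs a pushout construction of families of curves, the smoothability of partition singularities, and the passage from local to global smoothings. None of these steps occurs below. We use one explicit family over $\AA^1$, and neither examine the singularities of the given curve nor quote any result on smoothability.

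The work closest to our method is Polishchuk's on curves with nonspecial divisors \cite{Pol17a, Pol17b, Pol19}, and the idea of degenerating to the bouquet is his. In his notation the bouquet is $C^{\mathrm{cusp}}(\mathbf{a})$ with $\mathbf{a} = (1, \ldots, 1, 0, \ldots, 0)$. Working over $\QQ$ with $g \geq 1$, he constructs an affine moduli scheme of curves with a nonspecial divisor of type $\mathbf{a}$, and a $\GG_m$-action contracting it to this curve \cite[Theorem A and Section 2.2]{Pol17b}; see \cite{Pol19} for related results over $\ZZ[1/2]$. The passage from a graded ring to a family is the classical ``sweeping out the cone'' of Pinkham \cite{Pin74}. Our contribution is to observe that close connectedness follows from this degeneration, and to construct the degeneration directly, in every characteristic and with arbitrary markings. No result of these papers is used in the proof.

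\section{Weighted pole orders}
\label{sec:poles}

In this section $k$ is an algebraically closed field of any characteristic.

\subsection{Curves and bouquets}

A \textbf{curve} over $k$ is reduced, connected, proper, and of pure dimension one, and its \textbf{genus} is $h^1(\OO_C)$. As in \cite[Section 3.2]{Boz26}, the stack $\UU_{g,n}$ classifies flat, proper, finitely presented families whose geometric fibers are curves of genus $g$, equipped with $n$ sections. The sections are allowed to meet each other and to pass through singular points. The irreducible component containing the smooth curves with distinct markings is denoted $\VV_{g,n}$. For a Cartier divisor $D$ on a curve $C$, we abbreviate $H^i(C, \OO_C(D))$ to $H^i(D)$.

We will use the following textbook facts. Curves are projective schemes (\cite[V.4.9]{Knu71}, \cite[Exercise III.5.8]{Har77}). A Cartier divisor $D$ of positive degree on each irreducible component of $C$ is ample, and then $C \cong \Proj \bigoplus_{d \geq 0} H^0(dD)$ \cite[Tags 0B5Y, 0C6J]{Stacks}. High multiples of an ample divisor have vanishing $H^1$ \cite[III.5.3]{Har77}. A general hyperplane meets an embedded curve transversally and avoids any given finite set \cite[II.8.18, II.8.18.1]{Har77}. Arithmetic genus is constant in a flat projective family over $\AA^1$ \cite[III.9.10]{Har77}.

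\begin{definition} \label{def:bouquet}
Let $g \geq 0$ and $r \geq 1$. Grade the ring $\widetilde{A} = k[x_1] \times \cdots \times k[x_{g+r}]$ by
\[
  \deg x_i = w_i = \begin{cases} 1 & \text{if } i \leq g, \\ 2 & \text{if } i > g, \end{cases}
\]
and consider its subalgebra
\[
  A = k \cdot 1 \oplus \bigoplus_{d \geq 2} \widetilde{A}_d.
\]
The \textbf{bouquet} is $X_{g,r} = \Proj A[z]$, where $\deg z = 1$. Its \textbf{vertex} $v$ is the point cut out by $A_+ = \bigoplus_{d > 0} A_d$.
\end{definition}

The algebra $A$ is reduced, and is generated by $x_i^2, x_i^3$ for $i \leq g$ and $x_i$ for $i > g$. The irreducible components of $X_{g,r}$ are the cuspidal cubics $\Proj k[x_i^2, x_i^3, z]$ for $i \leq g$ and the lines $\Proj k[x_i, z] \cong \PP^1$ for $i > g$. Each contains $v$, so $X_{g,r}$ is a curve. Its formation commutes with extension of $k$.

\subsection{A nonspecial divisor}

The next lemma is well known. We include a proof because our curves may be reducible and non-Gorenstein.

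\begin{lemma} \label{lem:nonspecial}
Let $C$ be a curve of genus $g$ and $U$ a dense open subset of its smooth locus. There are distinct points $q_1, \ldots, q_g \in U$ whose sum $P$ satisfies $H^0(P) = k$ and $H^1(P) = 0$.
\end{lemma}

\begin{proof}
Embed $C$ by a very ample line bundle with vanishing $H^1$. A general hyperplane section $E$ is a sum of distinct points of $U$. Since $H^1(E) = 0$, the connecting map
\[
  \bigoplus_{q \in E} H^0(\OO_C(q)/\OO_C) = H^0(\OO_C(E)/\OO_C) \longrightarrow H^1(\OO_C) \cong k^g
\]
is surjective. The summands are one-dimensional, so the sum of some $g$ of them maps isomorphically onto $H^1(\OO_C)$. Let $P$ be the sum of the corresponding points. Then the connecting map of $0 \to \OO_C \to \OO_C(P) \to \OO_C(P)/\OO_C \to 0$ is bijective, whence $H^0(P) = H^0(\OO_C) = k$ and $H^1(P) = 0$.
\end{proof}

\subsection{The Rees algebra} \label{ssec:rees}

Fix $(C, p_1, \ldots, p_n) \in \UU_{g,n}(k)$, and suppose that $C$ has at most $r$ irreducible components. Let $U$ be the smooth locus of $C$ with the markings removed, and take $P = q_1 + \cdots + q_g$ as in Lemma \ref{lem:nonspecial}. Choose distinct points $q_{g+1}, \ldots, q_{g+r}$ of $U - \{q_1, \ldots, q_g\}$, at least one on each irreducible component of $C$, and call their sum $Q$.

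\begin{definition}
For $d \geq 0$ put
\[
  D_d = dP + \lfloor d/2 \rfloor Q = \sum_{i=1}^{g+r} \lfloor d/w_i \rfloor q_i.
\]
The \textbf{Rees algebra} of these divisors is
\[
  R = \bigoplus_{d \geq 0} H^0(D_d)\, s^d \ \subseteq\ \Gamma(C - \{q_1, \ldots, q_{g+r}\}, \OO_C)[s].
\]
\end{definition}

Since $D_d \geq 0$ and $D_d + D_e \leq D_{d+e}$, this is a graded $k[s]$-subalgebra. It is torsion-free over $k[s]$, hence flat. Before computing $R/sR$, we illustrate why two different weights are used.

\begin{example}
Let $C$ be smooth of genus one and let $r = 1$. A nonconstant function $f \in H^0(q_1 + q_2)$ has simple poles at both points. If the points had equal weight, the leading term of $f$ would involve both poles and tie the two branches of the limit together, producing a tacnode. With our weights the pole at $q_2$ dominates, and the leading term of $f$ is a multiple of $x_2$ alone.
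\end{example}

\begin{lemma} \label{lem:graded}
There is an isomorphism of graded $k$-algebras $R/sR \cong A$. Moreover, $R$ is finitely generated over $k$, and $\Proj R \cong C$.
\end{lemma}

\begin{proof}
Choose a uniformizer $u_i$ at each $q_i$. A function $f \in H^0(D_d)$ has pole order at most $d/w_i$ at $q_i$. Define a linear map $\lambda_i : R \to k[x_i]$ by
\[
  \lambda_i(fs^d) = \begin{cases}
    (u_i^{d/w_i} f)(q_i) \cdot x_i^{d/w_i} & \text{if } w_i \mid d, \\
    0 & \text{otherwise.}
  \end{cases}
\]
Thus $\lambda_i(fs^d)$ is nonzero exactly when the pole order attains the bound $d/w_i$. If two factors attain their bounds, then their leading coefficients multiply, and if either falls short, then so does the product. Hence $\lambda = (\lambda_i)_i : R \to \widetilde{A}$ is a homomorphism of graded $k$-algebras.

For $d \geq 1$, the divisor $D_d - D_{d-1}$ is the sum of those $q_i$ with $w_i \mid d$. The uniformizers therefore identify $H^0(\OO_C(D_d)/\OO_C(D_{d-1}))$ with $\widetilde{A}_d$, and the long exact sequence in cohomology reads
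\[
  0 \longrightarrow R_{d-1} \overset{s}{\longrightarrow} R_d \overset{\lambda}{\longrightarrow} \widetilde{A}_d \longrightarrow H^1(D_{d-1}).
\]
As $\lambda$ is injective on $R_0 = k$, its kernel is $sR$. In degree one, $R_1 = H^0(P)s = ks$ maps to zero. For $d \geq 2$ we have $D_{d-1} \geq P$, so $H^1(D_{d-1})$ is a quotient of $H^1(P) = 0$, and $\lambda(R_d) = \widetilde{A}_d$. The image of $\lambda$ is therefore $A$.

By induction on degree, $R$ is generated by $s$ together with homogeneous lifts of the finitely many generators of $A$. Finally, the even-degree subring of $R$ is the section ring of the ample divisor $2P + Q$, so $\Proj R \cong C$.
\end{proof}

\section{Degeneration to the bouquet and close connectedness}
\label{sec:degeneration}

We obtain a family from the Rees algebra by substituting $s = tz$.

\begin{theorem} \label{thm:degeneration}
Let $k$ be algebraically closed, and let $(C, p_1, \ldots, p_n) \in \UU_{g,n}(k)$ have at most $r$ irreducible components. There is a family in $\UU_{g,n}(\AA^1_k)$ which is constant with fiber $(C, p_1, \ldots, p_n)$ over $\AA^1_k - \{0\}$, and whose fiber over $0$ is $(X_{g,r}, v, \ldots, v)$.
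\end{theorem}

\begin{proof}
With $R$ as in Section \ref{ssec:rees}, let
\[
  S = R[t,z]/(s - tz) = R \otimes_{k[s]} k[t,z], \qquad \deg t = 0, \quad \deg z = 1.
\]
This is a finitely generated graded algebra over $S_0 = k[t]$, so $\XX = \Proj S$ is projective over $\AA^1_k$. Since $R$ is flat over $k[s]$, the ring $S$ is flat over $k[t,z]$, and hence over $k[t]$. Thus $\XX \to \AA^1_k$ is flat. Eliminating $z = s/t$ in the first case and using Lemma \ref{lem:graded} in the second, we find
\[
  S[t^{-1}] = R[t, t^{-1}] \qquad \text{and} \qquad S/tS = (R/sR)[z] \cong A[z].
\]
So $\XX$ is the constant family with fiber $\Proj R \cong C$ away from $0$, and its fiber over $0$ is the curve $X_{g,r}$. By flatness, the latter also has genus $g$.

It remains to extend the markings. Since $p_j$ is not one of the $q_i$, evaluation $fs^d \mapsto f(p_j)s^d$ is a surjection of graded $k[s]$-algebras $R \to k[s]$. It defines the point $p_j$ of $\Proj R$. Tensoring with $k[t,z]$ gives a graded surjection $S \to k[t,z]$, and so a section
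\[
  \AA^1_k = \Proj k[t][z] \longrightarrow \XX.
\]
With $t$ inverted, this is the constant section $p_j$. Modulo $t$, the surjection becomes the map $A[z] \to k[z]$ that kills $A_+$, so the section passes through $v$.
\end{proof}

The main theorem is now immediate.

\begin{theorem} \label{thm:main}
Over an arbitrary field $k$, any finite collection of nonempty closed substacks of $\UU_{g,n} \times \Spec k$ has a common point lying in $\VV_{g,n} \times \Spec k$. In particular, every irreducible component of $\UU_{g,n} \times \Spec k$ meets $\VV_{g,n} \times \Spec k$.
\end{theorem}

\begin{proof}
Let $\xi_r$ be the point of $\UU_{g,n} \times \Spec k$ represented by $(X_{g,r}, v, \ldots, v)$ over an algebraically closed extension of $k$. It does not depend on the extension. We claim that a nonempty closed substack $Z$ contains $\xi_r$ for all sufficiently large $r$.

Choose a point of $Z$, represented by a pointed curve over an algebraically closed field $K \supseteq k$, and let $r$ be at least the number of its irreducible components. Theorem \ref{thm:degeneration} gives a morphism $\AA^1_K \to \UU_{g,n} \times \Spec k$ sending $\AA^1_K - \{0\}$ into $Z$ and $0$ to $\xi_r$. Since $Z$ is closed, $\xi_r \in Z$, as claimed.

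The closed substack $\VV_{g,n} \times \Spec k$ is nonempty, because smooth curves of every genus exist over $\overline{k}$. For large $r$, the point $\xi_r$ therefore lies in it and in every member of the given collection.
\end{proof}

\begin{remark}
The theorem also holds for the open substack of $\UU_{g,n}$ where the markings are distinct smooth points. Increase $r$ by $n$, and choose $Q$ so that $q_{g+j} = p_j$ for $1 \leq j \leq n$; Lemma \ref{lem:graded} is unaffected. Define the $j$th section by the surjection of $k[t]$-algebras $S \to k[t][x_{g+j}]$ that equals $\lambda_{g+j}$ on $R$ and kills $z$. This section is $p_j$ away from $0$, and it meets the bouquet at the point $z = 0$ of the $j$th line. These limits are distinct, smooth, and independent of $C$, so the proof of Theorem \ref{thm:main} applies as before.
\end{remark}

\begin{remark}
Our family does not preserve the normalization of $C$, so it does not recover the auxiliary result on orbit closures in territories \cite[Theorem 7.10]{Boz26}. For the same reason, it is unaffected by the failure of that result in positive characteristic \cite[Remark 7.9]{Boz26}.
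\end{remark}

\begin{thebibliography}{Mum75}

\bibitem[Boz24]{Boz24}
S.~Bozlee, \emph{Connectedness of the moduli space of all reduced curves}, arXiv:2407.07657.

\bibitem[Boz26]{Boz26}
S.~Bozlee, \emph{Close connectedness of the moduli stack of reduced curves}, arXiv:2604.03930.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[Ish80]{Ish80}
S.~Ishii, \emph{Moduli of subrings of a local ring}, J. Algebra \textbf{67} (1980), 504--516.

\bibitem[Knu71]{Knu71}
D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Mathematics, vol.~203, Springer, 1971.

\bibitem[Mum75]{Mum75}
D.~Mumford, \emph{Pathologies IV}, Amer. J. Math. \textbf{97} (1975), 847--849.

\bibitem[Pin74]{Pin74}
H.~Pinkham, \emph{Deformations of algebraic varieties with $\GG_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Pol17a]{Pol17a}
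A.~Polishchuk, \emph{Moduli of curves as moduli of $A_\infty$-structures}, Duke Math. J. \textbf{166} (2017); arXiv:1312.4636.

\bibitem[Pol17b]{Pol17b}
A.~Polishchuk, \emph{Moduli of curves, Gr\"obner bases, and the Krichever map}, Adv. Math. \textbf{305} (2017); arXiv:1509.07241.

\bibitem[Pol19]{Pol19}
A.~Polishchuk, \emph{Moduli of curves with nonspecial divisors and relative moduli of $A_\infty$-structures}, J. Inst. Math. Jussieu \textbf{18} (2019), 1295--1329; arXiv:1511.03797.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
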